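\documentclass[oneside]{amsart}
\usepackage{amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{thrm*}{Theorem}
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thrm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lem}[defn]{Lemma}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\begin{abstract}
We prove that the gapped phase of a three-dimensional Pauli stabilizer code on prime qudits determines its module of charges up to coarse-graining, even when no translation symmetry is imposed on the phase.
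For type-II fracton codes it also determines the mutual statistics and the affine structure of space, which allows us to decide which of Haah's cubic codes without strings are equivalent.
\end{abstract}
\title{Fracton phases without translation symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The pointlike excitations of a translation-invariant stabilizer code form a module over a ring of Laurent polynomials, that is, a coherent sheaf on an algebraic torus.
This module is the standard tool for telling fracton models apart.
However, its definition uses both translations and Pauli operators, and a path of gapped Hamiltonians need not respect either.
The purpose of this article is to show that the module can nevertheless be recovered from the gapped phase.

Let us fix some terminology.
By a \emph{code} we mean a translation-invariant Pauli stabilizer code on $\Z^d$, with qudits of prime dimension $p$ and a unique stabilizer state on the infinite lattice.
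We write $Q$ for its module of charges and $b$ for their mutual statistics.
A code is of \emph{type II} if no non-zero charge is fixed by a non-zero translation.
Two codes are \emph{equivalent} if, after adding ancillas, their ground states are related by an isomorphism of observables which preserves locality up to tails $O(r^{-\kappa})$, for some $\kappa>d$.
This covers finite-depth circuits of arbitrary gates, quantum cellular automata, and the spectral flow along a gapped path.
No symmetry is assumed.

\begin{thrm*}
Equivalent three-dimensional codes have isomorphic charge modules after coarse-graining.
If one of them is of type II, the map on charges induced by the equivalence itself commutes with a finite-index group of translations, and it preserves mutual statistics.
\end{thrm*}

Much of this holds in every dimension; see Theorem \ref{main}.
As a special case we obtain, for pointlike Pauli codes with $p$ odd, the phase invariance conjectured by Shirley, Wickenden, Yang, Beaudry and Hermele \cite[Conjecture 1.1]{SWYBH}.
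For a large class of CSS codes there is also a converse (Corollary \ref{converse}).

One may further allow the equivalence to distort space by a quasi-isometry $h$, for instance a bi-Lipschitz bijection.
Very few distortions can occur.

\begin{thrm*}
Suppose two three-dimensional codes are equivalent along $h$, and no non-zero translation fixes all the charges of the first.
Then $h$ is at bounded distance from some $A\in\GL_3(\mathbf Q)$, and after coarse-graining the charge modules are isomorphic through $A$.
\end{thrm*}

This is Theorem \ref{affine}.
We apply both results to the original examples of type II, the cubic codes $1,2,3,4,7,8,10$ of Haah \cite{H11}.

\begin{thrm*}
These seven codes are pairwise inequivalent.
Up to equivalence along arbitrary quasi-isometries they form exactly six classes, codes $7$ and $8$ being related by an element of $\GL_3(\Z)$.
\end{thrm*}

We do not treat extended excitations, composite qudit dimensions, or the self-statistics which refine $b$ when $p=2$.

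\subsection*{Previous work}
The charge module and its support were introduced by Haah \cite{H13,H14}, and developed in \cite{PH,RY,SWYBH}.
In these works $Q$ is an invariant of equivalences which keep a finite-index group of translations.
Classifications of CSS codes up to translation-invariant circuits preserving the CSS structure were obtained recently in \cite{So,WWSBH}.
Dua, Kim, Cheng and Williamson \cite{DKCW} sorted three-dimensional codes into four broad classes, with the seven codes above in a single one.
Equivalences between cubic codes $5$ and $9$, and between $15$ and $16$, are given in \cite{DSWC}; we have not seen the one between $7$ and $8$ recorded.
In two dimensions, invariance of anyon data under general circuits and automorphisms is the subject of \cite{H16,CNN,Og}.

We use the description of charges as superselection sectors, for which see also \cite{CHPP}.
Spreading a charge with the Frobenius map is the mechanism behind Haah's fractal operators \cite{H13}.
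Section \ref{boundedsection} is close in spirit to the isomorphism rigidity of algebraic $\Z^d$-actions \cite{KS}.

\subsection*{Conventions}
Throughout, $\zeta=e^{2\pi i/p}$, $k=\overline{\F}_p$, and $q$ is a power of $p$.
The lattice $\Lambda=\Z^d$, $d\geq2$, carries the sup norm, with balls $B(v,r)$.
We put $R=\F_p[\Lambda]$, with monomials $x^v$, and $T=\Hom(\Lambda,k^\times)$.
Every point of $T$ has finite order.
For a finitely generated $R$-module $M$, the support $\supp M\subset T$ is the zero locus of $\Ann M$, and the \emph{associated varieties} of $M$ are the zero loci of the associated primes of $M\otimes k$.
\emph{Coarse-graining} means replacing $\Lambda$ by a subgroup $L$ of finite index.
It replaces supports by their images under the isogeny $T\to\Hom(L,k^\times)$.
A map is \emph{periodic} if it commutes with some such $L$.
The letter $c$ denotes constants, which may change from line to line.

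\setcounter{tocdepth}{1}
\tableofcontents

\section{Stabilizer codes}
We first recall the formalism of \cite{H13,RY} and define equivalences.
Place $n$ qudits at each site of $\Lambda$.
Let $\A$ be the C$^*$-algebra of observables, and $\A_Y$ the subalgebra supported on $Y\subset\Lambda$.
Pauli operators modulo phases form the symplectic module $P=R^{2n}$.
A \emph{code} is a submodule $S\subset P$ with $S=S^\perp$, together with unitary representatives $W(u)$, $u\in P$, such that $W|_S$ is a translation-equivariant homomorphism.

\subsection{Charges}
Choose generators $s_i$ of $S$ forming a Gr\"obner basis of $S\cap\F_p[x_1,\dots,x_d]^{2n}$ for an order refining the total degree.
We call the $x^vs_i$ the \emph{generators at $v$}.
A \emph{syndrome} is a linear form $e\colon S\to\F_p$.
Its support is the set of sites at which it is non-zero on some generator.
Translations act by $(x^ve)(s)=e(x^{-v}s)$.
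Let $E$ be the module of finitely supported syndromes.
The formula
\begin{equation}\label{hat}
\hat e(s)=\sum_v (x^ve)(s)\,x^v
\end{equation}
identifies $E$ with $\Hom_R(S,R)$, up to the involution $x^v\mapsto x^{-v}$, so $E$ is finitely generated.
Define $\eps\colon P\to E$ by $W(s)W(u)=\zeta^{(\eps u)(s)}W(u)W(s)$.
The \emph{charge module} $Q$ is defined by the exact sequence
\begin{equation}\label{seq}
0\to S\to P\xrightarrow{\eps}E\to Q\to0.
\end{equation}
As $P/S$ is torsion-free, $S$ is a summand of $P$ at every prime of height at most one.
Hence $\dim Q\leq d-2$.

For $t\in E$, pushing the class of \eqref{seq} forward along $\hat t\colon S\to R$ gives an element $b(t)\in\Ext^2_R(Q,R)$.
It vanishes for $t\in\eps P$, since $\hat t$ then extends to $P$.
The resulting map $b\colon Q\to\Ext^2_R(Q,R)$ is the \emph{mutual statistics}.
For pointlike codes it is, up to conventions, the homological braiding of \cite{SWYBH}.
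An isomorphism of modules $\phi\colon Q\to Q'$ \emph{preserves statistics} if $\phi^*b'(\phi t)=b(t)$ for all $t$.

\subsection{States}
For $e\in E$, extend the character $W(s)\mapsto\zeta^{e(s)}$ to a state $\omega_e$ on $\A$.
Any extension is invariant under conjugation by $W(S)$, so it vanishes on the Pauli operators outside $S^\perp=S$.
Therefore $\omega_e$ is unique, hence pure.
The \emph{ground state} is $\omega=\omega_0$.

Any state, restricted to the commutative algebra generated by $W(S)$, defines a probability measure on the space of all syndromes.
We may thus speak of its syndrome as a random variable.

\begin{lem}\label{sector}
The GNS representations of $\omega_e$ and $\omega_{e_1}$ are equivalent if and only if $[e]=[e_1]$ in $Q$.
If the syndrome of a pure state is almost surely finitely supported, then its GNS representation is that of some $\omega_e$, and its syndrome lies almost surely in the class $[e]$.
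\end{lem}
\begin{proof}
Let $\Omega_e$ be the GNS vector of $\omega_e$.
The vectors $W(u)\Omega_e$, for $u\in P/S$, form an orthonormal basis of joint eigenvectors of $W(S)$, with distinct syndromes $e+\eps u$.
This gives the first claim.
For the second, $E$ is countable, so some $e$ has positive probability.
A unit vector in the corresponding eigenspace represents $\omega_e$, and it is cyclic by irreducibility.
\end{proof}

\begin{lem}\label{ltqo}
If $e,e_1\in E$ agree on the generators at the sites of $B(v,2dr)$, then $\omega_e=\omega_{e_1}$ on $\A_{B(v,r)}$.
\end{lem}
\begin{proof}
It suffices to compare $e(s)$ and $e_1(s)$ for $s\in S$ supported in $B(v,r)$, with $r$ an integer.
Translate this ball to $[0,2r]^d$.
Then $s$ has degree at most $2dr$, and the division algorithm expresses it through generators at sites of $[0,2dr]^d$.
\end{proof}

\subsection{Equivalences}
Let $h\colon\Lambda\to\Lambda$ be a quasi-isometry with quasi-inverse $\bar h$.
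This means that both maps are Lipschitz, and both compositions are at bounded distance from the identity.
We use primes for the objects attached to a second code.

\begin{defn}
Two codes are \emph{equivalent along $h$} if, after adding to each a fixed number of qudits per site in the state $|0\rangle$, there are a $*$-isomorphism $\alpha\colon\A\to\A'$ with $\omega'\circ\alpha=\omega$ and an exponent $\kappa>d$ such that
\[
\dist\big(\alpha(a),\A'_{B(h(v),r)}\big)\leq c\,r^{-\kappa}\|a\|\qquad(v\in\Lambda,\ a\in\A_{\{v\}},\ r\geq1),
\]
and likewise for $\alpha^{-1}$ and $\bar h$.
When $h$ is the identity we say they are \emph{equivalent}.
\end{defn}

The added qudits change neither $Q$ nor $b$.
Multiplying single-site approximations, we get the same estimate for an operator on $m$ sites, with a constant depending on $m$.
For a Pauli operator the constant is $O(m)$, as the approximations may be taken of norm at most one.

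The ground states at the two ends of a differentiable, uniformly gapped path of finite-range Hamiltonians are related by an automorphism satisfying this estimate for every $\kappa$, with $h$ the identity \cite{BMNS,NSY}.
It commutes with translations if the path does.
So codes in the same gapped phase are equivalent.

\section{A map on charges}
We say an additive map $\phi\colon M\to N$ between $R$-modules is \emph{bounded along $h$} if the set $\{x^{-h(v)}\phi(x^vm)\mid v\in\Lambda\}$ is finite for each $m\in M$.
When $h$ is the identity we call $\phi$ \emph{bounded}.

Fix an equivalence along $h$, and use it to identify $\A$ with $\A'$.
We then have one algebra and one ground state, with two notions of locality and of syndrome.

\begin{prop}\label{map}
For every $e\in E$, the GNS representation of $\omega_e$ is that of $\omega'_{e'}$ for a unique class $[e']=\phi[e]$.
The map $\phi\colon Q\to Q'$ is an isomorphism of groups, bounded along $h$, and its inverse is bounded along $\bar h$.
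\end{prop}

The proof rests on the following estimate.
Let $a\in\A'_{B(w,\rho)}$, and suppose $e,e_1\in E$ agree at all sites within distance $D$ of $\bar h(w)$.
Approximating $a$ in $\A_{B(\bar h(w),D/2d)}$ and applying Lemma \ref{ltqo}, we find
\begin{equation}\label{compare}
|\omega_e(a)-\omega_{e_1}(a)|\leq c_\rho(1+D)^{-\kappa}\|a\|.
\end{equation}
Take $e_1=0$, and let $e$ be supported in a union of balls $B(v_i,\ell)$, $1\leq i\leq\nu$.
In the state $\omega_e$, the probability that the primed syndrome is non-zero at $w$ is then at most
\begin{equation}\label{tail}
c_\ell\sum_i\big(1+|w-h(v_i)|\big)^{-\kappa}.
\end{equation}
This is summable in $w$, so the primed syndrome is almost surely finitely supported.
Lemma \ref{sector} now defines $\phi$, and exchanging the two codes gives its inverse.

\begin{lem}\label{cluster}
Given $\nu$, $\ell$ and $\delta>0$, there are $\rho$ and $D$ with the following property.
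Let $e_1,\dots,e_\nu\in E$ be supported in balls $B(v_i,\ell)$ whose centres are at least $D$ apart.
In the state $\omega_{\sum e_i}$, with probability at least $1-\delta$, the primed syndrome is a sum $\sum e_i'$, where $e'_i\in E'$ is supported in $B(h(v_i),\rho)$ and has class $\phi[e_i]$.
In particular, if $\delta<1$ then $\phi[\sum e_i]=\sum\phi[e_i]$.
\end{lem}
\begin{proof}
Put $Y_i=B(h(v_i),\rho)$ and $e=\sum e_i$.
By \eqref{tail} we can choose $\rho$, depending only on $\nu,\ell,\delta$, so that the primed syndrome of $\omega_e$ is supported in $\bigcup Y_i$ with probability at least $1-\delta/3$, and that of $\omega_{e_i}$ is supported in $Y_i$ with probability at least $1-\delta/3\nu$.

Let $G_i$ be the event that, on the generators at sites of $Y_i$, the primed syndrome agrees with an element of $E'$ supported in $Y_i$ and of class $\phi[e_i]$.
By Lemma \ref{sector}, it has probability at least $1-\delta/3\nu$ in $\omega_{e_i}$.
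It is given by a projection supported within bounded distance of $Y_i$.
So for $D$ large, \eqref{compare} shows that it has probability at least $1-2\delta/3\nu$ in $\omega_e$.
For $D$ large the $Y_i$ are also disjoint, and we conclude by intersecting these events.
\end{proof}

\begin{proof}[Proof of Proposition \ref{map}]
By Lemma \ref{cluster} with $\nu=1$, the class $\phi[x^ve]$ has a representative supported in $B(h(v),\rho)$, with $\rho$ independent of $v$.
Up to translation there are finitely many such representatives, so $\phi$ is bounded along $h$.
The same argument applies to $\phi^{-1}$.

It remains to prove additivity.
Since $Q$ is torsion, it is killed by some $f=1-\sum_ja_jx^{v_j}$, with the $v_j$ distinct and non-zero.
It is then killed by $f^q=1-\sum_ja_jx^{qv_j}$.
Given $e,t\in E$, put $t_j=a_jx^{qv_j}t$, so that $[t]=\sum[t_j]$.
For $q$ large the syndromes $e,t_1,t_2,\dots$ are far apart, and two applications of Lemma \ref{cluster} give
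\[
\phi[e+t]=\phi[e]+\sum_j\phi[t_j]=\phi[e]+\phi[t].\qedhere
\]
\end{proof}

\section{Bounded maps}\label{boundedsection}
In this section $M$ and $N$ are arbitrary finitely generated $R$-modules.
Our goal is to measure how far a bounded map can be from a periodic one.

\subsection{Supports}
Define
\[
\Sigma(M,N)=\{\tau\in T\mid \tau V\subset\supp M\text{ for some associated variety $V$ of }N\}.
\]

\begin{prop}\label{transport}
Let $\phi\colon M\to N$ be bounded.
If $\Sigma(M,N)$ is empty then $\phi=0$.
If $\Sigma(M,N)$ is finite then $\phi$ is periodic.
\end{prop}
\begin{proof}
Extend scalars to $k$.
Let $H(M,N)$ be the space of linear maps $\phi$ such that, for each $m$, the elements $x^{-v}\phi(x^vm)$ span a finite-dimensional space.
It is a $k[\Lambda]$-module under $(x^v*\phi)(m)=x^{-v}\phi(x^vm)$.
We claim that its localization at any $\tau\notin\Sigma(M,N)$ is zero.
The first assertion follows at once.
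For the second, the claim shows that $k[\Lambda]/\Ann\phi$ is finite-dimensional, and the units of a finite-dimensional $k$-algebra have finite order.

By primary decomposition, $N$ embeds in a finite sum of $\mathfrak p$-coprimary modules, with $\mathfrak p$ associated to $N$.
Filter each by the submodules killed by powers of $\mathfrak p$.
The successive quotients are torsion-free over $k[\Lambda]/\mathfrak p$, so they embed in finite free modules over this ring.
Since $H(M,-)$ is left exact, we may therefore assume $N=k[V]$, with $V$ irreducible and $\tau V\not\subset\supp M$.

Let $\phi\in H(M,N)$, and let $m$ run over a finite set of generators of $M$.
The functions $F_m(v)=x^{-v}\phi(x^vm)$ take values in a finite-dimensional subspace $N_0\subset k[V]$.
The points $y\in V$ with $\tau y\notin\supp M$ are dense.
Choose $y_1,\dots,y_r$ among them so that evaluation at these points is injective on $N_0$.
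Then choose $f_i=\sum_ua_{i,u}x^u\in\Ann M$ with $f_i(\tau y_i)\neq0$.
From $\phi(x^vf_im)=0$ we get
\[
\sum_ua_{i,u}\,y_i^u\,F_m(v+u)(y_i)=0\qquad\text{for all }v.
\]
Thus $g_i=\sum_ua_{i,u}y_i^ux^u$, acting on functions of $v$ by shifts, kills $F_m(\cdot)(y_i)$.
The product $g=\prod g_i$ kills all these functions, hence it kills every $F_m$.
This says that $g*\phi$ vanishes on all $x^vm$, so $g*\phi=0$.
As $g(\tau)=\prod f_i(\tau y_i)\neq0$, the claim follows.
\end{proof}

We call $M$ \emph{rigid} if $\Sigma(M,M)$ is finite.
A \emph{bounded isomorphism} is a bounded bijection with bounded inverse.

\begin{cor}\label{support}
If $\phi\colon M\to N$ is a bounded isomorphism, then $\supp M=\supp N$ after coarse-graining.
If moreover $M$ is rigid, $\phi$ is periodic.
\end{cor}
\begin{proof}
For a minimal prime $\mathfrak p$ of $N$ there is a non-zero homomorphism $N\to R/\mathfrak p$.
Composing with $\phi$, we see that $\Sigma(M,R/\mathfrak p)$ is non-empty.
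So one component of the zero locus of $\mathfrak p$ has a translate inside $\supp M$, and by Galois conjugation they all do.
Hence $\supp N$ lies in finitely many translates of $\supp M$, and conversely.
An isogeny killing these finitely many points of $T$ makes the supports equal.
It also follows that $\Sigma(N,M)$ lies in finitely many translates of $\Sigma(M,M)$.
So if $M$ is rigid then $\phi^{-1}$ is periodic.
\end{proof}

\subsection{Modules of dimension one}
Call an irreducible curve in $T$ \emph{toric} if it is a coset of a subtorus.
A non-toric curve has finite stabilizer, so only finitely many points of $T$ translate it into a given one-dimensional closed set.
If a module is supported on finitely many cosets of a subtorus $T_0$, then a finite-index subgroup of $T_0^\perp\subset\Lambda$ acts trivially on it: for $v\in T_0^\perp$ some power of $x^v$ is unipotent, and a further $q$-th power is trivial.
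Consequently, the associated varieties of a three-dimensional code of type II are non-toric curves, and its charge module is rigid.

In the presence of toric curves, or of curves together with finite submodules, a bounded isomorphism need not be periodic.
It can still be replaced by a periodic one.

\begin{prop}\label{dimone}
Suppose $M$ and $N$ have dimension at most one, and there is a bounded isomorphism $\phi\colon M\to N$.
Then $M\simeq N$ after coarse-graining.
\end{prop}
\begin{proof}
Let $M_{\rm fin}$ be the largest finite submodule of $M$.
Since $\Sigma(M_{\rm fin},N/N_{\rm fin})$ is empty, and likewise with $M$ and $N$ exchanged, $\phi$ maps $M_{\rm fin}$ onto $N_{\rm fin}$.
By Krull's intersection theorem, $M_{\rm fin}$ injects into a finite quotient of $M$.
After coarse-graining, translations act trivially on this quotient, so $M_{\rm fin}$ is a direct summand of $M$ with trivial action.
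The same holds for $N$.
Passing to the quotients, we may assume $M_{\rm fin}=N_{\rm fin}=0$.

Divide the components of the two supports into classes.
The non-toric curves form one class, and the cosets of each subtorus form another.
For a class $i$, let $M_i$ and $M_{\neq i}$ be the submodules of elements supported on the curves in that class and on the remaining curves, respectively.
Put $M^i=M/M_{\neq i}$.
We have inclusions of finite index
\[
\textstyle\bigoplus M_i\subset M\subset\bigoplus M^i.
\]
Curves in different classes are not translates of each other.
By Proposition \ref{transport}, $\phi$ therefore maps $M_i$ onto $N_i$ and $M_{\neq i}$ onto $N_{\neq i}$.
It induces bounded isomorphisms $\phi^i\colon M^i\to N^i$, and isomorphisms of finite groups $\bar\phi^i\colon M^i/M_i\to N^i/N_i$.
It suffices to find periodic isomorphisms $\theta^i\colon M^i\to N^i$ lifting the $\bar\phi^i$, because $\bigoplus\theta^i$ then maps $M$ onto $N$, just as $\bigoplus\phi^i$ does.

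For the non-toric class, $\phi^i$ is already periodic by Proposition \ref{transport}.
For the class of a subtorus $T_0$, choose $L$ of finite index acting trivially on $M^i/M_i$ and $N^i/N_i$, and such that $L\cap T_0^\perp$ acts trivially on $M^i$ and $N^i$.
Let $z$ generate $L/(L\cap T_0^\perp)\simeq\Z$.
Having no finite submodules, $M^i$ and $N^i$ are free over $\F_p[z^{\pm1}]$, with finite bases $(m_a)$ and $(n_a)$.
A pair of additive maps $\theta\colon M^i\to N^i$, $\theta'\colon N^i\to M^i$ is the same as a sequence
\[
j\mapsto\big((z^{-j}\theta(z^jm_a))_a,\ (z^{-j}\theta'(z^jn_a))_a\big),\qquad j\in\Z.
\]
For $\phi^i$ and its inverse, this sequence takes values in a finite alphabet.
Among sequences in that alphabet, the conditions that $\theta,\theta'$ are mutually inverse and that $\theta$ lifts $\bar\phi^i$ are shift-invariant and can be checked on windows of a fixed length.
In our sequence some window occurs twice.
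Repeating the stretch between the two occurrences gives a periodic solution.
\end{proof}

\section{Phase invariance}
We return to a pair of equivalent codes, with $h$ the identity, and to the map $\phi$ of Proposition \ref{map}.

\subsection{Mutual statistics}
\begin{prop}\label{stat}
If $\phi$ is $R$-linear, it preserves statistics.
\end{prop}

We will read off $b$ from the eigenvalue of a large cage-shaped stabilizer surrounding a test charge.
By Noether normalization for Laurent rings, we can choose a basis of $\Lambda$ so that $R=R_0[y^{\pm1},z^{\pm1}]$ and $Q$ is finite over $R_0$, the Laurent ring in the first $d-2$ variables.
As $y^{\pm1}$ and $z^{\pm1}$ act integrally over $R_0$, the module $Q$ is killed by non-constant monic polynomials $f\in R_0[y]$ and $g\in R_0[z]$ with constant term $1$.
We write $v_y,v_z$ for the last two coordinates of $v\in\Lambda$, and say $v$ is \emph{central} if both lie in $[q/3,2q/3]$.

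\begin{lem}\label{recur}
Let $\Delta\in R$.
Suppose that, for all large $q$, the coefficient of $x^v$ in $(fg)^{q-1}\Delta$ vanishes for every central $v$.
Then $\Delta\in(f,g)$.
\end{lem}
\begin{proof}
Expand $\Delta/fg$ in increasing powers of $y$ and $z$, with coefficients in $R_0$.
We have $f^q\equiv1$ modulo $y^q$ and $g^q\equiv1$ modulo $z^q$.
So for large $q$ this series has the same central coefficients as $(fg)^{q-1}\Delta$.
Write $\Delta=\Delta_0+fa_1+ga_2$, where $\Delta_0$ is a polynomial of degree less than $\deg f$ in $y$ and less than $\deg g$ in $z$.
The series $a_1/g$ and $a_2/f$ have no central terms for large $q$.
Hence the coefficients of $\Delta_0/fg$ vanish on arbitrarily large squares.
These coefficients satisfy the linear recurrences given by $f$ and $g$, which can be run in both directions.
So they all vanish, and $\Delta_0=0$.
\end{proof}

\begin{lem}\label{inter}
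Let $e\in E$ and $e'\in E'$ satisfy $\phi[e]=[e']$, and let $\delta>0$.
Let $\xi,\eta$ be unit vectors in the GNS space of $\omega$ representing $\omega_{f^qe}$ and $\omega'_{f^qe'}$.
For $q$ large there is $V\in\A'$, supported within a distance independent of $q$ from the exponents of $f^q$, with $\|V\|\leq1$ and $\langle\eta,V\xi\rangle\geq1-\delta$.
\end{lem}
\begin{proof}
Write $f^q=\sum a_jx^{qv_j}$ and apply Lemma \ref{cluster} to the syndromes $a_jx^{qv_j}e$.
Each of the primed syndromes described there has the form $f^qe'+\eps u$.
Up to translation there are finitely many possibilities near each $qv_j$, so $u$ can be taken within bounded distance of these points.
Choose one $u$ for each syndrome.
Let $\Pi_u$ be the projection onto the event that the generators in the balls $B(qv_j,\rho)$ take the values prescribed by that syndrome.
Put
\[
\gamma_u=\langle W(u)\eta,\xi\rangle,\qquad V=\sum_u\bar\gamma_u\,W(u)^*\Pi_u.
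\]
The $\Pi_u$ are orthogonal, so $VV^*\leq\sum|\gamma_u|^2\leq1$.
Moreover $\langle\eta,V\xi\rangle=\sum|\gamma_u|^2$.
As the joint eigenspaces of $W(S')$ are one-dimensional, this sum is the probability in Lemma \ref{cluster}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stat}]
Let $e,t\in E$.
Choose $u,w\in P$ with $\eps u=fe$ and $\eps w=ge$, and put $s=gu-fw\in S$.
Choose $e',t'$ representing $\phi[e],\phi[t]$, and define $u',w',s'$ in the same way.
Comparing \eqref{seq} with the Koszul resolution, the pullback of $b(t)$ along $R/(f,g)\to Q$, $1\mapsto[e]$, is the class of $\hat t(s)$ in $\Ext^2_R(R/(f,g),R)=R/(f,g)$.
These pullbacks detect elements of $\Ext^2_R(Q,R)$.
Indeed, the kernel $K$ of a surjection $(R/(f,g))^m\to Q$ has codimension at least two, so $\Ext^1_R(K,R)=0$.
We must therefore show that $\hat t(s)-\hat t'(s')\in(f,g)$.

Put $s_q=(fg)^{q-1}s$ and $s_q'=(fg)^{q-1}s'$.
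By \eqref{hat} and Lemma \ref{recur}, it is enough to prove that
\[
\beta=(x^vt)(s_q)\quad\text{and}\quad\beta'=(x^vt')(s'_q)
\]
are equal for $q$ large and $v$ central.
All estimates below are uniform in $v$.

We cut the cage $s_q$ into two pieces, $s_q=u_1-u_2$, where
\[
u_1=f^{q-1}u,\qquad u_2=(1-g^q)f^{q-1}u+f^qg^{q-1}w.
\]
Both have syndrome $f^qe$ and occupy $O(q^{d-1})$ sites.
The first lies within bounded distance of the hyperplane $\{a\in\Lambda\mid a_z=0\}$.
The second lies within bounded distance of the hyperplanes on which $a_z\in q\Z_{>0}$ or $a_y\in q\Z$.
So $u_j$ is at distance at least $q/3-c$ from $H_j$, where
\[
H_1=\{a\mid a_y=v_y,\ a_z\geq v_z\},\qquad H_2=\{a\mid a_y=v_y,\ a_z\leq v_z\}.
\]
Let $U_1=W(u_1)$ and $U_2=U_1W(s_q)^*$, and define $u_j'$, $U_j'$ likewise.
If $\Omega$ is the GNS vector of $\omega$, then $\xi=U_j\Omega$ and $\eta=U'_j\Omega$ do not depend on $j$.
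Take $V$ as in Lemma \ref{inter}.
The contractions $O_j=U_j'^*VU_j$ satisfy $\omega(O_j)\geq1-\delta$.

Now we insert the test charge.
Choose $w_t\in P$ with $\eps w_t=gt$.
Expanding $1/g$ in powers of $z$, the series $x^vw_t/g$ is an infinite Pauli string within bounded distance of $H_1$, with syndrome $x^vt$.
Conjugation by it takes $\omega$ to $\omega_{x^vt}$.
Thus the two states agree outside a bounded neighbourhood of $H_1$.
Expanding in powers of $z^{-1}$ gives the same statement for $H_2$.

The operators $U_j'$ and $V$ are supported, in $\A'$, at distance at least $q/3-c$ from $H_j$.
Hence $O_j$ is within $O(q^{d-1-\kappa})$ of an operator supported, in $\A$, at distance $q/6$ from $H_j$.
It follows that $\operatorname{Re}\omega_{x^vt}(O_j)\geq1-2\delta$ for $q$ large.
If $\Theta$ is the GNS vector of $\omega_{x^vt}$, this gives
\[
\|VU_j\Theta-U'_j\Theta\|\leq2\sqrt\delta\qquad(j=1,2).
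\]
Since $U_1\Theta=\zeta^\beta U_2\Theta$, we obtain
\begin{equation}\label{cage}
\|W(s_q')\Theta-\zeta^\beta\Theta\|=\|U_1'\Theta-\zeta^\beta U_2'\Theta\|\leq4\sqrt\delta.
\end{equation}

On the other hand, by Lemma \ref{cluster}, with probability at least $1/2$ the primed syndrome of $\Theta$ is $x^v(t'+\eps u_0)$ with $u_0$ in a fixed finite set.
For $q$ large, $x^vu_0$ and $s_q'$ have disjoint supports, so such a syndrome takes the value $\beta'$ on $s_q'$.
The left-hand side of \eqref{cage} is therefore at least $|\zeta^{\beta'}-\zeta^\beta|/\sqrt2$.
Taking $\delta$ small in terms of $p$ forces $\beta=\beta'$.
\end{proof}

\subsection{The main theorem}
\begin{thrm}\label{main}
Consider two equivalent codes on $\Z^d$.
\begin{enumerate}
\item After coarse-graining, $\supp Q=\supp Q'$.
\item If $\dim Q\leq1$, which always holds for $d\leq3$, then $Q\simeq Q'$ after coarse-graining.
\item If $Q$ is rigid, then after coarse-graining $\phi$ is an isomorphism of modules preserving statistics.
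\item If the equivalence commutes with translations, then $\phi$ is an isomorphism of $R$-modules preserving statistics.
\end{enumerate}
\end{thrm}
\begin{proof}
By Proposition \ref{map}, $\phi$ is a bounded isomorphism.
Corollary \ref{support} gives (1), and then Proposition \ref{dimone} gives (2).
The map $\phi$ is periodic in case (3) by Corollary \ref{support}, and $R$-linear in case (4) by its definition.
In both cases we conclude with Proposition \ref{stat}.
\end{proof}

In \cite{SWYBH} a non-degenerate \emph{braided fusion theory} is attached to each code.
It is shown there that, when all excitations are pointlike and of odd order, this theory is determined by the pair $(Q,b)$.
So part (4) proves the following case of the invariance statement in their Conjecture 1.1.

\begin{cor}
Let $p$ be odd.
Two codes with only pointlike excitations which lie in the same translation-invariant gapped phase have the same braided fusion theory.
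\end{cor}

\subsection{A converse}
Let $d=3$, and consider CSS codes for which $S$ is a free module.
Then $Q=Q_X\oplus Q_Z$, neither summand has a non-zero finite submodule, and $Q_Z\simeq Q_X^\dagger$, where $M^\dagger$ is $\Ext^2_R(M,R)$ with translations inverted.
Such a code is determined by $Q_X$, up to ancillas and translation-invariant finite-depth Clifford circuits.
Moreover, every finitely generated $M$ of dimension at most one without finite submodules occurs as $Q_X$ for such a code $K(M)$.
See \cite{So} and \cite[Theorem 5.1]{WWSBH}.
An on-site Fourier gate exchanges $K(M)$ and $K(M^\dagger)$.

\begin{cor}\label{converse}
Take two codes of this kind, and suppose no component of $\supp Q_X$ is a translate of a component of $\supp Q_Z$.
The following are equivalent.
\begin{enumerate}
\item The codes are equivalent.
\item $Q\simeq Q'$ after coarse-graining.
\item The codes are related by ancillas and a periodic finite-depth Clifford circuit.
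\end{enumerate}
\end{cor}
\begin{proof}
Only (2)$\Rightarrow$(3) remains.
Coarse-grain and identify $Q$ with $Q'$.
There are no non-zero homomorphisms between $Q_X$ and $Q_Z$, so the projection onto $Q_X'$ preserves both.
We may thus write $Q_X=M_1\oplus M_2$ and $Q_Z=N_1\oplus N_2$, with $Q_X'=M_1\oplus N_1$ and $Q_Z'=M_2\oplus N_2$.
Comparing supports in $M_1^\dagger\oplus N_1^\dagger\simeq M_2\oplus N_2$ gives $M_2\simeq N_1^\dagger$.
So the two codes are the stacks $K(M_1)\otimes K(N_1^\dagger)$ and $K(M_1)\otimes K(N_1)$, which differ by Fourier gates.
\end{proof}

\section{Deformations of the lattice}
From now on $d=3$, and $h$ is again an arbitrary quasi-isometry.

\begin{thrm}\label{affine}
Suppose two codes are equivalent along $h$, and no non-zero element of $\Lambda$ acts trivially on $Q$.
Then $h$ is at bounded distance from some $A\in\GL_3(\mathbf Q)$.
Moreover, there is an isomorphism of groups $\theta\colon Q\to Q'$ with $\theta(x^vm)=x^{Av}\theta(m)$ for all $v$ in a subgroup of finite index.
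\end{thrm}

The idea is that counting charges along a segment measures its length up to a bounded error.
If $I$ is the radical of $\Ann Q$, then for $q$ large the $q$-th powers of elements of $I$ kill $Q$, and they form a radical ideal of $\F_p[q\Lambda]$.
So after coarse-graining, and moving $h$ by a bounded amount, we may assume $Q$ and $Q'$ have radical annihilators.

Let $C$ be the disjoint union of the normalizations of the curves in $\supp Q$, each repeated as many times as the generic rank of $Q\otimes k$ on it.
There is a homomorphism $\iota\colon Q\otimes k\to k[C]$ with finite-dimensional kernel and cokernel.
Let $\bar C$ be the smooth completion of $C$, and call the points $o\in\bar C\setminus C$ \emph{punctures}.
For a non-empty finite set $Y\subset\Lambda$ and a subspace $U\subset Q\otimes k$, put
\[
D_Y=\sum_o\max_{v\in Y}(-\ord_ox^v)\,o,\qquad U(Y)=\sum_{v\in Y}x^vU.
\]
We say $Y$ is \emph{connected} if any two of its points are joined in $Y$ by steps of length one.

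\begin{lem}\label{rr}
For each finite-dimensional $U$, we have $\dim U(Y)\leq\deg D_Y+c$ for all $Y$.
For some finite-dimensional $U$, we have $\dim U(Y)\geq\deg D_Y-c$ for all connected $Y$.
\end{lem}
\begin{proof}
Write $\mathcal L(D)=H^0(\bar C,\mathcal O(D))$.
Choose an effective $D$, supported on the punctures, with $\iota U\subset\mathcal L(D)$.
Then $\iota U(Y)\subset\mathcal L(D+D_Y)$.
As $D_Y$ has non-negative degree on each component, the upper bound follows.

For the lower bound, take $D$ so large that $H^1(\bar C,\mathcal O(D+\min(D_{\{u\}},D_{\{v\}})))=0$ whenever $|u-v|\leq1$.
This is possible since, up to linear equivalence, the minimum depends only on $u-v$.
We have $\mathcal L(D_1)+\mathcal L(D_2)=\mathcal L(\max(D_1,D_2))$ whenever $H^1(\bar C,\mathcal O(\min(D_1,D_2)))=0$.
Adding one adjacent point at a time, we get
\[
\sum_{v\in Y}x^v\mathcal L(D)=\mathcal L(D+D_Y)
\]
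for connected $Y$.
Pick $a\in k[\Lambda]$ killing the cokernel of $\iota$ and non-zero on each component of $C$, and pick $U$ with $\iota U=a\mathcal L(D)$.
Then $\iota U(Y)=a\mathcal L(D+D_Y)$, and we conclude by Riemann--Roch.
\end{proof}

\begin{proof}[Proof of Theorem \ref{affine}]
The formula $\|v\|=\frac12\sum_o|\ord_ox^v|$ defines a rational polyhedral seminorm on $\mathbf R^3$, and $\deg D_{\{u,v\}}=\|u-v\|$.
If $v\in\Lambda$ has $\|v\|=0$, then $x^v$ is constant on each component of $\supp Q$, and a multiple of $v$ acts trivially on $Q$.
So our hypothesis makes $\|\cdot\|$ a norm.
Define $D'_Y$ and $\|\cdot\|'$ from $Q'$ in the same way.

Let $U$ satisfy the lower bound in Lemma \ref{rr}.
As $\phi$ is bounded along $h$, there is a finite-dimensional $U'$ with $\phi(U(Y))\subset U'(h(Y))$ for all $Y$.
Given $u,v\in\Lambda$, apply $\bar h$ to the lattice points within distance one of the segment from $h(u)$ to $h(v)$.
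A neighbourhood $Y$ of the image, of uniformly bounded radius, is connected and contains $u$ and $v$.
The set $h(Y)$ lies within bounded distance of the segment, so $\deg D'_{h(Y)}\leq\|h(u)-h(v)\|'+c$.
Since $\phi$ is injective,
\[
\|u-v\|\leq\deg D_Y\leq\dim U(Y)+c\leq\dim U'(h(Y))+c\leq\|h(u)-h(v)\|'+c.
\]
This shows that $\|\cdot\|'$ is a norm too.
Exchanging the two codes, we see that $\|h(u)-h(v)\|'-\|u-v\|$ is bounded.

Extend $h-h(0)$ to $\mathbf R^3$ by rounding.
A theorem of Dilworth \cite{Di} says that a map between real normed spaces of the same finite dimension, which fixes the origin and preserves distances up to a bounded additive error, is at bounded distance from a linear isometry $A$.
Here $A$ maps the vertices of one unit ball to those of the other.
These vertices are rational and span, so $A\in\GL_3(\mathbf Q)$.

Finally, let $L=\Lambda\cap A^{-1}\Lambda$ act on $Q$ by restriction and on $Q'$ through $A$.
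Then $\phi$ is a bounded isomorphism of $\F_p[L]$-modules, and Proposition \ref{dimone} provides $\theta$.
\end{proof}

\section{The cubic codes}
Let $p=2$ and $R=\F_2[x^{\pm1},y^{\pm1},z^{\pm1}]$.
Coprime elements $f,g\in R$ define a CSS code with two qubits per site, with $Z$-generator $(f,g)$ and $X$-generator $(\bar g,\bar f)$, where the bar inverts the variables.
Its charge module is $R/(f,g)\oplus R/(\bar f,\bar g)$, with support $C\cup C^{-1}$ for $C=\{f=g=0\}\subset T$.

Label the corners $A,B,C,D,A',B',C',D'$ in \cite[Table I]{H11} by $1,y,x,xy,xyz,xz,yz,z$.
The seven codes of type II are then as follows.
The last column is the resultant of $f$ and $g$ in $z$.
{\small\[
\begin{array}{r|l|l|l}
&f&g&\text{resultant}\\\hline
1&1{+}y{+}xy{+}yz&x{+}y{+}z{+}xyz&y^2x^2+(y{+}y^2)x+1{+}y{+}y^2\\
2&x{+}y{+}z{+}xy{+}xz{+}xyz&1{+}y{+}xz{+}yz&(1{+}y)x^2+x+1{+}y{+}y^2\\
3&x{+}y{+}xy{+}xyz&1{+}x{+}y{+}z{+}yz{+}xyz&y^2x^2+(1{+}y{+}y^2)x+y{+}y^2\\
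4&x{+}y{+}z{+}xy&1{+}y{+}yz{+}xyz&(y{+}y^2)x^2+yx+1{+}y{+}y^2\\
7&1{+}x{+}y{+}z&y{+}z{+}xy{+}xyz&yx^2+(1{+}y^2)x+1\\
8&1{+}y{+}z{+}xy&x{+}xy{+}yz{+}xyz&y^2x^2+x+y{+}y^2\\
10&1{+}x{+}z{+}xy{+}xz{+}yz&y{+}xy{+}xz{+}xyz&(1{+}y{+}y^2)(x^2{+}x)+y{+}y^2
\end{array}
\]}

\begin{thrm}\label{cubic}
No two of these codes are equivalent.
Two distinct ones are equivalent along some quasi-isometry if and only if they are codes $7$ and $8$.
\end{thrm}

To a puncture $o$ we attach the \emph{vector} $(\ord_ox,\ord_oy,\ord_oz)$.

\begin{lem}\label{table}
For code $1$ the curve $C$ has two components, and for the other codes it is irreducible.
Each component has trivial stabilizer in $T$.
Its genus, number of punctures and vectors are as follows, where an exponent $2$ marks a vector shared by two punctures.
\[
\begin{array}{r|c|c|l}
&\text{genus}&\text{punctures}&\text{vectors}\\\hline
1&0&4&(1,0,0),\ (0,-1,0),\ (0,0,1),\ (-1,1,-1)\\
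2&1&8&(1,0,0)^2,\ (0,1,0)^2,\ (0,0,-1)^2,\ (-1,-2,0),\ (-1,0,2)\\
3&1&7&(0,-1,0)^2,\ (0,0,1)^2,\ (1,1,0),\ (1,0,-1),\ (-2,1,-1)\\
4&1&5&(1,0,0)^2,\ (-1,0,2),\ (-1,2,-1),\ (0,-2,-1)\\
7&1&4&(2,-1,-1),\ (-1,-1,0),\ (-1,1,-1),\ (0,1,2)\\
8&1&4&(1,1,0),\ (0,-2,-1),\ (1,0,2),\ (-2,1,-1)\\
10&1&7&(-1,0,0)^2,\ (0,-1,0)^2,\ (1,1,0),\ (1,0,-2),\ (0,1,2)
\end{array}
\]
\end{lem}
\begin{proof}
For code $1$ the resultant factors over $\F_4$.
The components are given by $xy=\gamma y+\gamma^2$ and $yz=\gamma^2y+\gamma$, with $\gamma$ a primitive cube root of unity.
The punctures are $y=\gamma,\infty,\gamma^2,0$, in the order of the table.

For the other codes, the Jacobian criterion shows that the resultant defines a smooth curve of bidegree $(2,2)$ in $(\mathbf P^1)^2$; one only needs to test the zeros of the coefficient of $x$, viewed as a binary quadratic form.
Such a curve is irreducible of genus one.
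The four coefficients of $f$ and $g$ as polynomials in $z$ have no common zero, since this would be a singular point of the resultant.
So the curve $f=g=0$ in $(\mathbf P^1)^3$ projects isomorphically onto it.

Each of $x,y,z$ has degree two on this curve.
Hence each of the six faces $x,y,z\in\{0,\infty\}$ meets it in two simple points or in one double point, found by solving two bilinear equations.
For code $7$, for example, the faces $x=0$ and $z=0$ give the double points $(0,\infty,\infty)$ and $(1,0,0)$, and the only other punctures are $(\infty,\infty,1)$ and $(\infty,0,\infty)$.
The other rows are obtained in the same way.

A point $\tau\in T$ stabilizing a component has odd order, and it permutes the punctures preserving their vectors.
No vector occurs more than twice, so $\tau$ fixes all the punctures.
By Riemann--Hurwitz, a non-trivial automorphism of odd order of a curve of genus at most one has at most three fixed points.
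Hence $\tau=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cubic}]
Suppose two of the codes are equivalent along $h$.
The vectors span $\mathbf R^3$, so Theorem \ref{affine} applies.
It gives a finite-index subgroup $L$, embedded in $\Lambda$ by inclusion and by $A$, such that the two supports have the same image in $\Hom(L,k^\times)$.
Choose a component of each support with the same image.
Their stabilizers are trivial, so both map to this image generically injectively, hence purely inseparably.
These maps are finite.
The two components therefore have the same genus, and their punctures are in bijection, with corresponding vectors proportional under the transpose of $A$.
Passing from $C$ to $C^{-1}$ only changes the sign of the vectors.

If $h$ is the identity then so is $A$.
The vectors of the two codes then span the same set of lines, and no two rows of Lemma \ref{table} do.
For general $h$, the genus and the number of punctures leave only the pairs $\{3,10\}$ and $\{7,8\}$.
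Code $10$ has three distinct vectors in a plane, namely $(-1,0,0)$, $(0,-1,0)$, $(1,1,0)$, while any three distinct vectors of code $3$ are independent.
This excludes the first pair.

Finally, the substitution $(x,y,z)\mapsto(z^{-1},xy,yz^{-1})$ comes from $\GL_3(\Z)$, and it sends
\[
f_8\mapsto z^{-1}g_7,\qquad g_8\mapsto z^{-2}\big(yf_7+(1+y)g_7\big).
\]
After relabelling the sites, the two $Z$-generators thus differ by a matrix whose determinant is the unit $yz^{-3}$.
This matrix on the $Z$-operators, and its inverse conjugate transpose on the $X$-operators, define a Clifford automorphism of finite range taking one code to the other.
\end{proof}

No row of Lemma \ref{table} is invariant under a change of sign, so Corollary \ref{converse} applies to all seven codes.
A CSS code with free stabilizer module is therefore equivalent to one of them exactly when it is obtained from it by ancillas and a periodic Clifford circuit.

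\begin{thebibliography}{WWSBH}
\bibitem[BMNS]{BMNS} S. Bachmann, S. Michalakis, B. Nachtergaele, R. Sims, \emph{Automorphic equivalence within gapped phases of quantum lattice systems}, Comm. Math. Phys. 309 (2012).
\bibitem[CNN]{CNN} M. Cha, P. Naaijkens, B. Nachtergaele, \emph{On the stability of charges in infinite quantum spin systems}, Comm. Math. Phys. 373 (2020).
\bibitem[CHPP]{CHPP} C. Cheng, N. Higson, D. Polo Ojito, E. Prodan, \emph{Ground-state spaces of generalized stabilizer codes}, arXiv:2610.33221.
\bibitem[Di]{Di} S. J. Dilworth, \emph{Approximate isometries on finite-dimensional normed spaces}, Bull. London Math. Soc. 31 (1999).
\bibitem[DKCW]{DKCW} A. Dua, I. H. Kim, M. Cheng, D. J. Williamson, \emph{Sorting topological stabilizer models in three dimensions}, arXiv:1908.08049.
\bibitem[DSWC]{DSWC} A. Dua, P. Sarkar, D. J. Williamson, M. Cheng, \emph{Bifurcating entanglement-renormalization group flows of fracton stabilizer models}, arXiv:1909.12304.
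\bibitem[H11]{H11} J. Haah, \emph{Local stabilizer codes in three dimensions without string logical operators}, Phys. Rev. A 83 (2011), arXiv:1101.1962.
\bibitem[H13]{H13} J. Haah, \emph{Commuting Pauli Hamiltonians as maps between free modules}, Comm. Math. Phys. 324 (2013).
\bibitem[H14]{H14} J. Haah, \emph{Bifurcation in entanglement renormalization group flow of a gapped spin model}, Phys. Rev. B 89 (2014).
\bibitem[H16]{H16} J. Haah, \emph{An invariant of topologically ordered states under local unitary transformations}, Comm. Math. Phys. 342 (2016).
\bibitem[KS]{KS} B. Kitchens, K. Schmidt, \emph{Isomorphism rigidity of irreducible algebraic $\Z^d$-actions}, Invent. Math. 142 (2000).
\bibitem[NSY]{NSY} B. Nachtergaele, R. Sims, A. Young, \emph{Quasi-locality bounds for quantum lattice systems, Part I}, arXiv:1810.02428.
\bibitem[Og]{Og} Y. Ogata, \emph{A derivation of braided C$^*$-tensor categories from gapped ground states satisfying the approximate Haag duality}, J. Math. Phys. 63 (2022).
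\bibitem[PH]{PH} S. Pai, M. Hermele, \emph{Fracton fusion and statistics}, arXiv:1903.11625.
\bibitem[RY]{RY} B. Ruba, B. Yang, \emph{Homological invariants of Pauli stabilizer codes}, Comm. Math. Phys. 405 (2024).
\bibitem[SWYBH]{SWYBH} W. Shirley, E. Wickenden, B. Yang, A. Beaudry, M. Hermele, \emph{Algebraic theory of abelian fractons and beyond}, arXiv:2610.40596.
\bibitem[So]{So} H. Song, \emph{Superselection rigidity of topological Calderbank--Shor--Steane codes: from Koszul-complex models to nonsplit extensions}, arXiv:2608.09913.
\bibitem[WWSBH]{WWSBH} E. Wickenden, N. Welikson, W. Shirley, A. Beaudry, M. Hermele, \emph{Complete characterization of translation-invariant CSS codes by their fusion theories}, arXiv:2612.19382.
\end{thebibliography}
\end{document}
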